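\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pinned cubic-quintic solitons]{An elementary stability proof for cubic-quintic NLS solitons pinned to a delta-function potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35B35; 35B32; 78A60}
\keywords{nonlinear Schr\"odinger equation; cubic-quintic nonlinearity; delta potential; mass coordinate; orbital stability}

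\begin{abstract}
Genoud, Malomed and Weish\"aupl showed that the positive solitons of the cubic-quintic Schr\"odinger equation with an attractive delta potential form a curve with a fold, and that all of them are orbitally stable. We give a short, elementary proof. With the cumulative mass as independent variable, the soliton equation becomes a linear equation with constant coefficients. Its solution lets us write the excess energy of an arbitrary $H^1$ function as a sum of nonnegative terms, and stability then follows from Gronwall's inequality. Both branches and the fold are treated at once, with no spectral theory, compactness argument or computer assistance. The proof covers every strength of the potential, and shows that each soliton is, up to a phase, the only energy minimizer of its mass.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonlinear Schr\"odinger (NLS) equation
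\begin{equation}\label{nls}
i\psi_z=-\psi_{xx}-\ep\delta(x)\psi-2|\psi|^2\psi+|\psi|^4\psi,\quad (x,z)\in\real^2,
\end{equation}
where $\ep>0$ and $\delta$ is the Dirac mass at the origin. In optics, \eqref{nls} describes a beam guided by a thin layer in a medium whose self-focusing saturates. By a \emph{soliton} we mean a solution $\e^{ikz}u(x)$ with $k\in\real$, $u\in H^1(\real)$ and $u>0$. Its profile thus solves
\begin{equation}\label{stat}
u''-ku+\ep\delta(x)u+2u^3-u^5=0\quad\text{in } H^{-1}(\real).
\end{equation}
The flow conserves the mass (or power) $\|\psi\|_{L^2}^2$ and the energy, which we normalize as
\begin{equation}\label{energy}
E(\psi)=\int_\real\Big(|\psi'|^2-|\psi|^4+\frac13|\psi|^6\Big)\diff x-\ep|\psi(0)|^2 .
\end{equation}

The solitons were determined by Genoud, Malomed and Weish\"aupl \cite{gmw} for $0<\ep<\sqrt3$. They lie on a smooth curve which leaves the zero solution at $k=\ep^2/4$, folds at $k=(3+\ep^2)/4$, and escapes to infinity as $k$ falls back to $3/4$. The main result of \cite{gmw} is that every point of this curve is orbitally stable. Its proof rests on the theory of Grillakis, Shatah and Strauss \cite{gss}, and handles the lower branch, the upper branch and the fold separately. It uses analytic perturbation theory to count the negative eigenvalues of the linearized operator, a numerical evaluation of the integral that decides how this count changes at the fold, and computer algebra to check the Vakhitov--Kolokolov slope condition.

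Cubic-quintic equations with a point interaction were later studied by Angulo Pava and Hern\'andez Melo \cite{ah}, also by computing Morse indices through perturbation and continuation. The other usual route to stability is that of Cazenave and Lions \cite{cl}, which requires compactness of minimizing sequences and an identification of the minimizers. For delta potentials it is followed in \cite{anv} (one focusing power) and in \cite{ahp} (two defocusing powers).

Our proof starts from the following observation. Let $u>0$, and regard $\rho=u^2$ as a function of the mass lying to the left of $x$. After an affine normalization, this new variable $s$ ranges over $(-\ell,\ell)$, where $\|u\|_{L^2}^2=\sqrt3\,\ell$, and the potential sits at some point $s=a$. The energy becomes
\[
\frac1{2\sqrt3}\int_{-\ell}^{\ell}\big(\dot\rho^2+\rho^2-3\rho\big)\diff s-\ep\rho(a),
\]
which is \emph{quadratic and strictly convex} in $\rho$. It is therefore minimized by completing the square, and the best position of the potential turns out to be $a=0$. The fold plays no role, because the curve is parametrized by the mass rather than by $k$.

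The change of variable is not new. We take it from Benguria and Loss \cite[Section~2]{bl}, who used it to reduce a sharp Gagliardo--Nirenberg inequality to the Poincar\'e inequality on an interval. Weights depending on the cumulative mass also appear in the recent work of Read and Schulz \cite{rs} on the Lieb--Thirring inequality. Bounding an energy by squares of first order expressions is a classical device, often named after Bogomolny \cite{bog}, and our last step, from minimizing sequences to the dynamics, is the argument of \cite{cl}. What we add is the exact identity of Proposition~\ref{identity.prop}, valid for complex functions that may have zeros, and the direct passage from this identity to convergence in $H^1$.

In Section~\ref{sol.sec} we find all solitons, and in Section~\ref{bif.sec} we describe their curve. The energy identity is proved in Section~\ref{id.sec} and the stability theorem in Section~\ref{stab.sec}. Theorems~\ref{curve.thm} and~\ref{stable.thm} below contain Theorems~1 and~3 of \cite{gmw}, respectively, and hold for all $\ep>0$. The proof of stability does not depend on Section~\ref{bif.sec}. Apart from elementary analysis, we use only the well-posedness of the Cauchy problem.

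\section{Explicit solutions}\label{sol.sec}

We begin with a linear problem. A dot denotes $\mathrm d/\mathrm ds$ and a prime denotes $\mathrm d/\mathrm dx$. Given $\ell>0$ and $a\in[-\ell,\ell]$, the conditions
\begin{equation}\label{lin}
\ddot r_\pm=r_\pm-\tfrac32,\qquad r_\pm(\pm\ell)=0,\qquad r_+(a)=r_-(a),\qquad \dot r_+(a)-\dot r_-(a)=-\sqrt3\,\ep
\end{equation}
are satisfied by the two functions
\begin{equation}\label{r}
r_\pm(s)=\frac32\Big(1-\frac{\cosh s}{\cosh\ell}\Big)+\sqrt3\,\ep\,\frac{\sinh(\ell\pm a)\sinh(\ell\mp s)}{\sinh2\ell},\quad s\in\real.
\end{equation}
No other pair satisfies \eqref{lin}, since $\sinh(\ell-s)$ and $\sinh(\ell+s)$ have nonzero Wronskian. Let $r_{\ell,a}$ be the function equal to $r_-$ on $[-\ell,a]$ and to $r_+$ on $[a,\ell]$. The slopes at the endpoints are given by
\begin{equation}\label{slopes}
\mp\dot r_\pm(\pm\ell)=\frac32\tanh\ell+\sqrt3\,\ep\,\frac{\sinh(\ell\pm a)}{\sinh2\ell}.
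\end{equation}
These two positive numbers coincide only when $a=0$. Their common value is then $\sqrt{3k_\ell}$, where
\begin{equation}\label{k}
k_\ell:=\Big(\frac{\ep+\sqrt3\sinh\ell}{2\cosh\ell}\Big)^2 .
\end{equation}

Now let $\psi\in L^2(\real,\complex)$ be continuous and not identically zero. We attach to it two numbers and a \emph{mass coordinate},
\begin{equation}\label{sigma}
\ell=\frac1{\sqrt3}\|\psi\|_{L^2}^2,\qquad \sigma(x)=-\ell+\frac2{\sqrt3}\int_{-\infty}^x|\psi|^2\diff y,\qquad a=\sigma(0).
\end{equation}
Thus $\sigma$ is $C^1$ and nondecreasing, with $\sigma(\pm\infty)=\pm\ell$. Using these values of $\ell$ and $a$ in \eqref{r}, we define the bounded real functions
\begin{equation}\label{RP}
R(x)=r_\pm(\sigma(x)),\qquad P(x)=\frac1{\sqrt3}\,\dot r_\pm(\sigma(x))\qquad\text{for } \pm x>0.
\end{equation}
By \eqref{lin} and the chain rule, $R$ extends continuously to $x=0$, $R(\pm\infty)=0$, and
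\begin{equation}\label{rules}
R'=2P|\psi|^2,\quad P'=\big(\tfrac23R-1\big)|\psi|^2\quad(x\ne0),\qquad P(0^+)-P(0^-)=-\ep .
\end{equation}
Note that we have not assumed $\sigma$ to be invertible.

\begin{proposition}\label{sol.prop}
For each $\ell>0$, equation \eqref{stat} has exactly one solution $(k,u)\in\real\times H^1(\real)$ with $u>0$ and $\|u\|_{L^2}^2=\sqrt3\,\ell$. It is $(k_\ell,u_\ell)$, where $u_\ell=\sqrt{r_{\ell,0}(\sigma)}$ and
\begin{equation}\label{ode}
\sigma'=\frac2{\sqrt3}\,r_{\ell,0}(\sigma),\qquad\sigma(0)=0.
\end{equation}
Moreover, $\sigma$ is the mass coordinate of $u_\ell$, and for $\psi=u_\ell$ we have
\begin{equation}\label{firstorder}
a=0,\qquad u_\ell^2=R,\qquad u_\ell'=Pu_\ell .
\end{equation}
\end{proposition}

\begin{proof}
For $u\in H^1(\real)$, equation \eqref{stat} means that $u''=ku-2u^3+u^5$ classically on each open half-line, and that $u'(0^+)-u'(0^-)=-\ep u(0)$.

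\emph{Uniqueness.} Let $(k,u)$ be as in the statement, with mass coordinate $\sigma$ and $a=\sigma(0)$. Since $u$ is $H^2$ on each half-line, $u$ and $u'$ vanish at infinity. Put $p=u'/u$. Multiplying the equation by $u'$ and integrating from $\pm\infty$ gives, for $x\neq0$,
\begin{equation}\label{p}
p^2=k-u^2+\tfrac13u^4,\qquad\text{and hence}\qquad p'=\frac{u''}u-p^2=\big(\tfrac23u^2-1\big)u^2 .
\end{equation}
As $u>0$, we may define $\rho$ on $(-\ell,\ell)$ by $\rho(\sigma(x))=u^2(x)$. Away from $s=a$, the chain rule and \eqref{p} give $\dot\rho(\sigma)=\sqrt3\,p$ and $\ddot\rho=\rho-\frac32$. Also, $\rho$ tends to zero at $\pm\ell$, and $\dot\rho$ jumps by $-\sqrt3\,\ep$ at $a$. Therefore $\rho=r_{\ell,a}$. Letting $x\to\pm\infty$ in \eqref{p} we find $\dot r_\pm(\pm\ell)^2=3k$, so \eqref{slopes} forces $a=0$ and $k=k_\ell$. Thus $\sigma$ solves \eqref{ode}. This determines $\sigma$, and with it $u$, because $r_{\ell,0}$ is Lipschitz.

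\emph{Existence.} By \eqref{r}, the Lipschitz function $r_{\ell,0}$ is positive on $(-\ell,\ell)$ and zero at $\pm\ell$. So the solution of \eqref{ode} is an increasing bijection from $\real$ onto $(-\ell,\ell)$. The positive function $u=\sqrt{r_{\ell,0}(\sigma)}$ satisfies $\sigma'=\frac2{\sqrt3}u^2$. Hence it has mass $\sqrt3\,\ell$ and mass coordinate $\sigma$, so that $a=0$ and $u^2=R$. Now \eqref{rules} gives $u'=Pu$, and in particular $u\in H^1(\real)$. It also shows that $P^2+R-\frac13R^2$ has zero derivative on each half-line, and the constant is $k_\ell$ by \eqref{slopes}. Consequently,
\[
u''=(P'+P^2)u=(k_\ell-2u^2+u^4)u,\quad x\ne0,
\]
while the jump condition for $u'$ follows from that for $P$.
\end{proof}

\section{The bifurcation curve}\label{bif.sec}

By Proposition~\ref{sol.prop}, the set of all positive solutions of \eqref{stat} in $\real\times H^1(\real)$ is
\[
\mathcal S=\{(k_\ell,u_\ell):\ell>0\}.
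\]
Its shape can be read from \eqref{k}. Define $\overline\ell>0$ by $\sinh\overline\ell=\sqrt3/\ep$.

\begin{theorem}\label{curve.thm}
Let $\ep>0$. The map $\ell\mapsto(k_\ell,u_\ell)$ is a smooth embedding of $(0,\infty)$ into $\real\times H^1(\real)$, and tends to $(\ep^2/4,0)$ as $\ell\to0$. The function $k_\ell$ increases strictly on $(0,\overline\ell\,]$, has a turning point at $\overline\ell$ with value $(3+\ep^2)/4$, and decreases strictly on $[\,\overline\ell,\infty)$. As $\ell\to\infty$, we have $k_\ell\searrow3/4$ and $\|u_\ell\|_{L^2}\to\infty$.
\end{theorem}

\begin{proof}
The claims about $k_\ell$ follow from \eqref{k} and
\[
\frac{\mathrm d}{\mathrm d\ell}\sqrt{k_\ell}=\frac{\sqrt3-\ep\sinh\ell}{2\cosh^2\ell}.
\]
Write $k=k_\ell$. By \eqref{r}, $u_\ell^2\le\frac32+\frac{\sqrt3}2\ep$, so \eqref{p} gives $|u_\ell'|\le Cu_\ell$ with $C$ independent of $\ell$. Since $\|u_\ell\|_{L^2}^2=\sqrt3\,\ell$, both limits for $u_\ell$ follow.

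It remains to prove that the map is a smooth embedding. The function $v=u_\ell^{-2}$ is even, because $r_{\ell,0}$ is. It satisfies $v'(0^+)=\ep v(0)$ and, by \eqref{p}, $v''=(4p^2-2p')v=4kv-2$ for $x>0$. Solving this linear equation, we obtain
\[
u_\ell(x)=\e^{-\sqrt k|x|}\Big(A_++\frac{w}{2k}+A_-w^2\Big)^{-1/2},\qquad w=\e^{-2\sqrt k|x|},
\]
where
\[
A_\pm=\frac1{2r_{\ell,0}(0)}\Big(1\pm\frac\ep{2\sqrt k}\Big)-\frac1{4k}.
\]
Here $A_+>0$, since $v\to+\infty$ at infinity. The quadratic polynomial in $w$ is thus positive on all of $[0,1]$, and its coefficients are smooth in $\ell$. It follows that $\partial_\ell^ju_\ell$ and $\partial_\ell^ju_\ell'$ are $O\big((1+|x|)^j\e^{-\sqrt k|x|}\big)$ for every $j\ge0$, locally uniformly in $\ell$. By dominated convergence, $\ell\mapsto u_\ell$ is smooth into $H^1(\real)$. Finally, our map has the smooth left inverse $(k,u)\mapsto\|u\|_{L^2}^2/\sqrt3$, so it is an embedding.
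\end{proof}

\begin{remark}
Formula \eqref{r} gives
\[
u_\ell^2(0)=\frac32-\frac{\sqrt3}2\,\frac{\sqrt3-\ep\sinh\ell}{\cosh\ell}.
\]
The lower and upper branches of \cite{gmw} are those on which $u^2(0)<\frac32$ and $u^2(0)>\frac32$. They correspond to $\ell<\overline\ell$ and $\ell>\overline\ell$, respectively, and the fold corresponds to $\ell=\overline\ell$.
\end{remark}

\section{The energy identity}\label{id.sec}

We now complete the square in the energy. We do so in the original variable $x$, where zeros of $\psi$ cause no difficulty. For $\ell>0$ and $|a|\le\ell$, set
\begin{equation}\label{W}
W(\ell,a)=\frac{3\sqrt3}4(\ell-\tanh\ell)+\frac{3\ep}2\Big(1-\frac{\cosh a}{\cosh\ell}\Big)+\frac{\sqrt3\,\ep^2}2\,\frac{\sinh^2\ell-\sinh^2a}{\sinh2\ell}.
\end{equation}

\begin{proposition}\label{identity.prop}
Let $\psi\in H^1(\real,\complex)\setminus\{0\}$, and let $\ell,a,R,P$ be given by \eqref{sigma}--\eqref{RP}. Then
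\begin{equation}\label{identity}
E(\psi)+W(\ell,a)=\|\psi'-P\psi\|_{L^2}^2+\tfrac13\big\|(|\psi|^2-R)\psi\big\|_{L^2}^2 .
\end{equation}
In particular, $E(u_\ell)=-W(\ell,0)$ and
\begin{equation}\label{excess}
E(\psi)-E(u_\ell)\ge\|\psi'-P\psi\|_{L^2}^2+\frac{3\ep}{4\cosh\ell}\,a^2 .
\end{equation}
\end{proposition}

\begin{proof}
By the formula for $P'$ in \eqref{rules}, almost everywhere,
\[
|\psi'-P\psi|^2=|\psi'|^2-(P|\psi|^2)'+\big(\tfrac23R-1\big)|\psi|^4+P^2|\psi|^2 .
\]
Adding $\frac13(|\psi|^2-R)^2|\psi|^2$ cancels the term $\frac23R|\psi|^4$ and leaves
\[
|\psi'|^2-|\psi|^4+\tfrac13|\psi|^6-(P|\psi|^2)'+\big(P^2+\tfrac13R^2\big)|\psi|^2 .
\]
We integrate over the two half-lines. Because of the jump of $P$, the term $-(P|\psi|^2)'$ contributes $-\ep|\psi(0)|^2$. In the last term we substitute $s=\sigma(x)$, which only requires $\sigma$ to be $C^1$. With $r=r_{\ell,a}$, the right-hand side of \eqref{identity} is therefore
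\begin{equation}\label{almost}
E(\psi)+\frac1{2\sqrt3}\int_{-\ell}^\ell(\dot r^2+r^2)\diff s
=E(\psi)+\frac{\sqrt3}4\int_{-\ell}^\ell r\diff s+\frac\ep2\,r(a),
\end{equation}
where we have integrated by parts using \eqref{lin}. From \eqref{r},
\begin{align*}
\int_{-\ell}^\ell r\diff s&=3(\ell-\tanh\ell)+\sqrt3\,\ep\Big(1-\frac{\cosh a}{\cosh\ell}\Big),\\
r(a)&=\frac32\Big(1-\frac{\cosh a}{\cosh\ell}\Big)+\sqrt3\,\ep\,\frac{\sinh^2\ell-\sinh^2a}{\sinh2\ell}.
\end{align*}
Inserting these values in \eqref{almost} proves \eqref{identity}.

For $\psi=u_\ell$, we have $a=0$ and both squares vanish, by \eqref{firstorder}. Hence $E(u_\ell)=-W(\ell,0)$. Lastly, \eqref{W} shows that
\[
W(\ell,0)-W(\ell,a)\ge\frac{3\ep}2\,\frac{\cosh a-1}{\cosh\ell}\ge\frac{3\ep}{4\cosh\ell}\,a^2,
\]
and \eqref{excess} follows.
\end{proof}

\section{Stability}\label{stab.sec}

We shall use the standard Cauchy theory for \eqref{nls}. Every initial datum in $H^1(\real,\complex)$ generates a unique maximal solution, continuous in $z$ with values in $H^1$. This solution conserves mass and energy, and can cease to exist at a finite $z$ only if its $H^1$ norm blows up. This is \cite[Theorem~3.7.1]{caz}; see \cite{foo} and \cite[Section~2]{ahp} for its application to delta potentials. All solutions are in fact global, since the inequalities $|\psi|^4-\frac13|\psi|^6\le\frac34|\psi|^2$ and $|\psi(0)|^2\le\|\psi\|_{L^2}\|\psi'\|_{L^2}$ give
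\[
E(\psi)\ge\tfrac12\|\psi'\|_{L^2}^2-\big(\tfrac34+\tfrac12\ep^2\big)\|\psi\|_{L^2}^2 .
\]

\begin{definition}
A soliton $\e^{ikz}u(x)$ is \emph{orbitally stable} if, given $\eta>0$, one can find $\eta_0>0$ such that every solution $\varphi$ of \eqref{nls} with $\|\varphi(\cdot,0)-u\|_{H^1}\le\eta_0$ satisfies
\[
\inf_{\theta\in\real}\|\varphi(\cdot,z)-\e^{i\theta}u\|_{H^1}\le\eta\quad\text{for all } z\in\real.
\]
\end{definition}

Inequality \eqref{excess} says that a function of nearly minimal energy nearly solves the first order equation in \eqref{firstorder}. The next lemma is then a matter of continuous dependence for ordinary differential equations.

\begin{lemma}\label{conv.lem}
Let $\ell>0$, and let $\psi_n\in H^1(\real,\complex)$ satisfy
\[
\|\psi_n\|_{L^2}\to\|u_\ell\|_{L^2},\qquad E(\psi_n)\to E(u_\ell),\qquad\psi_n(0)\ge0 .
\]
Then $\psi_n\to u_\ell$ in $H^1(\real,\complex)$.
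\end{lemma}

\begin{proof}
We may assume that $\psi_n\neq0$. Let $\ell_n,a_n,\sigma_n,r^n_\pm,R_n,P_n$ be the objects attached to $\psi_n$ in Section~\ref{sol.sec}, and $\sigma,r_\pm,P$ those attached to $u=u_\ell$. We have $\ell_n\to\ell$, so $E(u_{\ell_n})=-W(\ell_n,0)\to E(u)$. Thus \eqref{excess} yields
\[
a_n\to0\qquad\text{and}\qquad f_n:=\psi_n'-P_n\psi_n\to0\quad\text{in } L^2 .
\]
By \eqref{r}, $r^n_\pm\to r_\pm$ in $C^1$ on the interval $I=[-\ell-1,\ell+1]$, which contains the range of $\sigma_n$ for large $n$. In particular, the $P_n$ are uniformly bounded.

We first show that $\sigma_n\to\sigma$. The continuous function $|\psi_n|^2-R_n$ vanishes at infinity and, by \eqref{rules}, has derivative $2\re(\overline{\psi_n}f_n)$. Hence
\begin{equation}\label{sup}
\big\||\psi_n|^2-R_n\big\|_{L^\infty}\le2\|\psi_n\|_{L^2}\|f_n\|_{L^2}\to0 .
\end{equation}
Since $\sigma_n'=\frac2{\sqrt3}|\psi_n|^2$, it follows that, for $\pm x>0$,
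\[
\sigma_n'=\frac2{\sqrt3}\,r_\pm(\sigma_n)+g_n,\qquad\sigma_n(0)=a_n,\qquad\text{with }\|g_n\|_{L^\infty}\to0 .
\]
We compare this with \eqref{ode}. If $L$ is a Lipschitz constant for $\frac2{\sqrt3}r_\pm$ on $I$, Gronwall's inequality gives
\[
|\sigma_n(x)-\sigma(x)|\le\big(|a_n|+|x|\,\|g_n\|_{L^\infty}\big)\e^{L|x|}\to0 .
\]
Therefore $P_n(x)\to P(x)$ for every $x\ne0$. Also, \eqref{sup} gives $\psi_n(0)^2=r^n_+(a_n)+o(1)\to u(0)^2$, so $\psi_n(0)\to u(0)$.

Next, we solve the linear equation $\psi_n'=P_n\psi_n+f_n$. For each fixed $x$,
\[
\psi_n(x)=\psi_n(0)\,\e^{\int_0^xP_n}+\int_0^x\e^{\int_y^xP_n}f_n(y)\diff y\ \longrightarrow\ u(0)\,\e^{\int_0^xP}=u(x).
\]
Pointwise convergence and convergence of the $L^2$ norms imply that $\psi_n\to u$ in $L^2$ (apply Fatou's lemma to $2|\psi_n|^2+2u^2-|\psi_n-u|^2$). Finally,
\[
\psi_n'-u'=f_n+P_n(\psi_n-u)+(P_n-P)u\to0\quad\text{in } L^2,
\]
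the last term by dominated convergence.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{stable.thm}
Let $\ep>0$. For every $(k,u)\in\mathcal S$, the soliton $\e^{ikz}u(x)$ is orbitally stable.
\end{theorem}

\begin{proof}
Suppose that this fails for $u=u_\ell$. Then there are $\eta>0$, solutions $\varphi_n$ with $\varphi_n(\cdot,0)\to u$ in $H^1$, and points $z_n\in\real$ such that
\[
\|\varphi_n(\cdot,z_n)-\e^{i\theta}u\|_{H^1}>\eta\quad\text{for all }\theta\in\real\text{ and all } n.
\]
Choose $\theta_n$ so that $\psi_n=\e^{-i\theta_n}\varphi_n(\cdot,z_n)$ satisfies $\psi_n(0)\ge0$. Mass and energy are conserved, phase invariant, and continuous on $H^1$. So Lemma~\ref{conv.lem} applies and gives $\psi_n\to u$ in $H^1$, a contradiction.
\end{proof}

\begin{remark}
By \eqref{excess}, $u_\ell$ minimizes $E$ among all functions of mass $\sqrt3\,\ell$. Applying Lemma~\ref{conv.lem} to a constant sequence shows that the only minimizers are the functions $\e^{i\theta}u_\ell$, $\theta\in\real$. This is the variational characterization that was anticipated in \cite{gmw} on the basis of numerical experiments.
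\end{remark}

\end{document}
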